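\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Singularities of centro-affine curvature flows]{Singularities of centro-affine curvature flows on convex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the final behavior of every smooth, strictly convex, closed plane curve under the contracting flow by any positive power of the centro-affine curvature. For all positions of the origin except exactly one, the curve develops a single singular point, at the origin. The singularity is always the same: in a fixed linear frame, and after an anisotropic rescaling, the curve converges smoothly to a unique noncompact self-similar solution. The final curve is asymptotic at the origin to $y=\ell|x|^m$, where $m>1$ depends only on the power and solves a nonlinear eigenvalue problem. For the exceptional position of the origin, the curve shrinks to an elliptical point. We obtain the corresponding classification for the expanding flows.
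\end{abstract}

\maketitle

\section{Introduction}
The affine normal flow shrinks every closed convex curve to an elliptical point. This was proved by Sapiro and Tannenbaum \cite{ST}, and in all dimensions by Andrews \cite{BA}. Stancu \cite{S} placed this flow in a family of flows which commute with $SL(2)$ but, apart from the affine normal flow itself, not with translations. The fate of a curve then depends on where the origin lies inside it. In this paper we describe that fate for every convex curve and every position of the origin.

Let $\mathcal K$ be the set of convex bodies in $\R^2$ whose boundary is smooth and has positive curvature $\kappa$. We regard the support function $s$ of $K\in\mathcal K$ as a function of the angle $\theta$ of the outer normal $z=(\cos\theta,\sin\theta)$. The radius of curvature is $\rr=\rr[s]=s_{\theta\theta}+s$. If the origin is interior to $K$, then $\kappa_0=\kappa/s^3$ is the centro-affine curvature, and $K^\circ$ denotes the polar body. For $\alpha>0$ we consider the contracting flow
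\begin{equation}\label{e:flow}
\partial_t s=-s\,\kappa_0^{\alpha}
\end{equation}
and the expanding flow
\begin{equation}\label{e:dual}
\partial_t s=s\,\kappa_0^{-\alpha}.
\end{equation}
A solution is a family $K_t\in\mathcal K$ of bodies with the origin in their interiors, and $[0,T)$ is its maximal interval of existence. The $p$-flows of \cite{S} correspond to $\alpha=p/(p+2)$, and the affine normal flow to $\alpha=1/3$.

For $p>1$, that is $1/3<\alpha<1$, Ivaki \cite{I} proved that origin-symmetric solutions of \eqref{e:flow} shrink to the origin, that those of \eqref{e:dual} expand to infinity, and that the normalized curves converge to the unit circle in the Hausdorff metric, modulo $SL(2)$. Ivaki and Stancu \cite{IS} obtained sequential smooth convergence, modulo $SL(n+1)$, for origin-symmetric bodies in $\R^{n+1}$ and $1\le p<\frac{n+1}{n-1}$. Larger $p$ were treated under a pinching condition in \cite{I3}, and the symmetric planar case $\alpha=1$ in \cite{I4}. Harnack estimates and symmetric ancient solutions are studied in \cite{I2}. Without symmetry, Ivaki \cite{I5} proved convergence to an ellipsoid for $\alpha=1$, provided the origin is the centroid in the contracting case, or the Santal\'o point in the expanding case.

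All of these results concern solutions that become elliptical. We show that such solutions are exceptional, and that all the others have one common singularity model. On a graph $y=f(x,t)$ lying below the origin, \eqref{e:flow} reads
\begin{equation}\label{e:graph}
f_t=(xf_x-f)^{1-3\alpha}f_{xx}^{\alpha}.
\end{equation}
If $a+b=\frac1{2\alpha}$, then $f=(T-t)^b\phi\big(x/(T-t)^a\big)$ solves \eqref{e:graph} whenever
\begin{equation}\label{e:profile}
(x\phi_x-\phi)^{1-3\alpha}\phi_{xx}^{\alpha}=ax\phi_x-b\phi,\qquad \phi(0)=-1,\quad \phi_x(0)=0.
\end{equation}
Scaling fixes only the sum $a+b$. The ratio is selected by the following proposition.

\begin{proposition}\label{p:profile}
For each $\alpha>0$ there is exactly one pair $0<a<b$ with $a+b=\frac1{2\alpha}$ for which \eqref{e:profile} has a solution on all of $\R$ with $\phi_{xx}>0$. This solution is even, and with $m=b/a$ the limit $\ell=\lim_{|x|\to\infty}\phi(x)/|x|^m$ exists in $(0,\infty)$. The exponent $m$ is a strictly increasing function of $\alpha$, and $m=2$ when $\alpha=1/3$.
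\end{proposition}

We write $\Gamma=\{y\ge\phi(x)\}$. Our main results are the next two theorems.

\begin{theorem}\label{t:main}
Let $\alpha>0$ and $K\in\mathcal K$. For an interior point $o$ of $K$, let $K_t$ be the solution of \eqref{e:flow} starting from $K-o$. Then $T<\infty$, and there is exactly one point $o=o_\alpha(K)$ for which the area of $K_t$ tends to zero.
\begin{enumerate}
\item If $o\ne o_\alpha(K)$, there is $g\in SL(2)$ such that
\[
\diag\big((T-t)^{-a},(T-t)^{-b}\big)\,g\,\partial K_t\longrightarrow\partial\Gamma\qquad(t\to T),
\]
smoothly on compact sets. The final body $K_T=\bigcap_tK_t$ has the origin on its boundary. Away from the origin, $\partial K_T$ is smooth and has positive curvature. Near the origin, $g\,\partial K_T$ is a graph
\[
y=(\ell+o(1))\,|x|^m .
\]
\item If $o=o_\alpha(K)$, then $(4\alpha(T-t))^{-1/(4\alpha)}K_t$ converges smoothly to a centered ellipse of area $\pi$.
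\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:dual}
Let $\alpha>0$ and $K\in\mathcal K$. For an interior point $o$ of $K$, let $K_t$ be the solution of \eqref{e:dual} starting from $K-o$. Then $T<\infty$, and there is exactly one point $o=o^*_\alpha(K)$ for which the bodies $K_t$ exhaust the plane.
\begin{enumerate}
\item If $o\ne o^*_\alpha(K)$, there is $g\in SL(2)$ such that $\diag\big((T-t)^{a},(T-t)^{b}\big)gK_t$ converges in the Hausdorff metric to the convex body $\Gamma^\circ$.
\item If $o=o^*_\alpha(K)$, then $(4\alpha(T-t))^{1/(4\alpha)}K_t$ converges smoothly to a centered ellipse of area $\pi$.
\end{enumerate}
\end{theorem}

The main points are the description of the singularity and the uniqueness of the exceptional origin. By uniqueness, $o_\alpha$ and $o_\alpha^*$ commute with affine maps. For a centrally symmetric body both points are therefore the center, and the two main theorems of \cite{I} follow. By \cite{I5}, $o_1$ is the centroid and $o_1^*$ is the Santal\'o point. For $\alpha=1/3$ we have $\phi=x^2/2-1$, and the curve passes smoothly through the origin. For every other $\alpha$ we have $m\neq2$, so the final curve does not belong to $\mathcal K$.

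Our main tool is the Sturm theorem on zeros of solutions of parabolic equations \cite{An}. For this reason the proofs are planar, and we make no claim about hypersurfaces. The use of zero numbers to identify blow-up limits is classical, see \cite{CM,G}. Exponents selected by an eigenvalue problem are familiar from fast diffusion \cite{GP}. The step specific to the present problem is Proposition \ref{p:limit}. The symmetries of the flow give five solutions of the linearized equation. If they remained independent in a blow-up limit, some combination would have four zeros near the singular point. We show that the Sturm theorem then leaves no zero for the rest of the curve, which is impossible.

Section 2 contains estimates valid for all solutions. Section 3 treats solutions whose area tends to zero, and shows that they occur for exactly one origin. In Section 4 we classify noncompact self-similar curves. Section 5 contains the blow-up analysis and completes the proofs of Proposition \ref{p:profile} and Theorem \ref{t:main}. Section 6 deals with the expanding flow.

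\section{Estimates up to the final time}
Short time existence, uniqueness, continuous dependence on the data and the containment principle follow from strict parabolicity, see \cite{S}. A centered ellipse of area $\pi R^2$ shrinks homothetically under \eqref{e:flow}, with $R^{4\alpha}=4\alpha(T-t)$. Hence $T<\infty$ for every solution $K_t$. We put
\[
F=\kappa_0^\alpha,\qquad A(t)=A(K_t),\qquad A^\circ(t)=A(K_t^\circ),\qquad K_T=\bigcap_{t<T}K_t,
\]
where $A$ denotes area. Constants may depend on $\alpha$ and $K_0$.

Let $[\cdot,\cdot]$ be the determinant. The area parameter $\rho$ is defined by $d\rho=s\rr\,d\theta$, and a prime denotes $d/d\rho$. The boundary curve $\gamma(\rho)$ satisfies
\begin{equation}\label{e:hill}
[\gamma,\gamma']=1,\qquad \gamma''=-\kappa_0\gamma,\qquad \int d\rho=2A,\qquad\int\kappa_0\,d\rho=2A^\circ.
\end{equation}
A linear map $N$ multiplies $d\rho$ by $|\det N|$ and $\kappa_0$ by $(\det N)^{-2}$. It takes solutions to solutions, with time multiplied by $|\det N|^{2\alpha}$. The operators
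\begin{gather*}
Dw=\sqrt{s/\rr}\;w_\theta=\kappa_0^{-1/2}w',\\
Lw=\frac{\rr[sw]}{\rr}-w=\frac{(s^2w_\theta)_\theta}{s\rr}=\Big(\frac{w'}{\kappa_0}\Big)'=D^2w-\frac{DF}{2\alpha F}Dw
\end{gather*}
are invariant under $GL^+(2)$. For a $2\times2$ matrix $M$ we set
\[
w_M=\frac{\langle M\gamma,z\rangle}{s}=[M\gamma,\gamma'].
\]
The function $w_M$ on $\partial(NK)$ corresponds to $w_{N^{-1}MN}$ on $\partial K$. Time derivatives are taken at fixed $\theta$, and $\cP=\partial_t-\alpha FL$.

\begin{theorem}[Sturm theorem \cite{An}; see also \cite{G}]\label{t:sturm}
Let $w\not\equiv0$ be a smooth solution of a linear equation $w_t=p_2w_{xx}+p_1w_x+p_0w$ with smooth coefficients and $p_2>0$, for $t_0\le t\le t_1$. Suppose that $x$ ranges over a circle, or over a compact interval at whose endpoints $w$ never vanishes. Then $w(\cdot,t)$ has finitely many zeros for $t>t_0$. The number of zeros and the number of sign changes are non-increasing. If $w(\cdot,t)$ has a multiple zero, there are strictly fewer zeros after time $t$ than before it.
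\end{theorem}

The theorem applies to the difference of two solutions of \eqref{e:flow}, \eqref{e:dual} or \eqref{e:graph}.

\begin{lemma}\label{l:evol}
The functions $F$, $1-4\alpha(T-t)F$ and $w_M$, for $M\in\mathfrak{sl}(2)$, solve
\begin{equation}\label{e:lin}
\cP w=4\alpha Fw .
\end{equation}
Moreover, with $E=LF$,
\begin{align}
\partial_tDF&=\alpha F\,DE+(\alpha+\tfrac12)E\,DF+8\alpha F\,DF,\label{e:DF}\\
\cP E&=2\alpha\,DF\,DE+(1+\alpha)E^2+8\alpha FE+(8\alpha-2)(DF)^2,\label{e:E}\\
\frac{d}{dt}(AA^\circ)&=\frac14\iint\big(F(\rho)-F(\bar\rho)\big)\big(\kappa_0(\rho)-\kappa_0(\bar\rho)\big)\,d\rho\,d\bar\rho\ \ge0.\label{e:mahler}
\end{align}
\end{lemma}
\begin{proof}
A variation $\delta\log s=w$ gives $\delta\log\kappa_0=-(L+4)w$. So \eqref{e:lin} is the linearization of $\partial_t\log s=-F$. Time translation and the maps $e^{\varepsilon M}$ give the solutions $F$ and $w_M$, and the remaining one is checked directly.

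From $\partial_t\log\rr=-E-F$ we get
\[
\partial_t(Dw)=Dw_t+\tfrac12E\,Dw,\qquad \partial_t(Lw)=Lw_t+E\,Lw-2DF\,Dw.
\]
Inserting $F_t=\alpha F(E+4F)$ gives \eqref{e:DF} and \eqref{e:E}. Finally, $\frac{d}{dt}A=-\int F\,d\rho$ and $\frac{d}{dt}A^\circ=\int F\kappa_0\,d\rho$. Together with \eqref{e:hill} this gives \eqref{e:mahler}, which is Stancu's monotonicity of the area product \cite{S}.
\end{proof}

We use the following standard fact several times.
\begin{itemize}
\item[(R)] If $s$ and $F$ lie between positive constants on a rectangle in the $(\theta,t)$-plane, then all derivatives of $s$ are bounded away from its parabolic boundary.
\end{itemize}
Indeed, $\rr$ then lies between positive constants, so \eqref{e:lin} is uniformly parabolic with bounded coefficients. By the Krylov--Safonov estimate \cite{KS}, $F$ and hence $s_{\theta\theta}$ are H\"older continuous, and Schauder theory applies.

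The next lemma follows Tso \cite{Tso}, as in \cite{I,IS}. It is important for us that no upper bound on $s$ is needed.

\begin{lemma}\label{l:tso}
If $s\ge2r>0$ on $[t_0,t_1]$, then $F\le C(\alpha)\big(r^{-4\alpha}+(t-t_0)^{-1}\big)$ on $(t_0,t_1]$.
\end{lemma}
\begin{proof}
Let $\omega=1-r/s\in[\frac12,1]$ and $\Psi=F/\omega$. Since $(L+1)(1/s)=\kappa$, we have $\cP\omega=F\big(\alpha r\kappa-(1+\alpha)r/s\big)$. Hence, wherever $s\geq 2r$,
\begin{equation}\label{e:tso}
\cP\Psi\le F\Psi\,(1+5\alpha-\alpha r\kappa)+2\alpha F\omega^{-1}D\omega\,D\Psi .
\end{equation}
Now $r\kappa=rs^3F^{1/\alpha}\ge8r^4(\Psi/2)^{1/\alpha}$. So $\partial_t\Psi\le-\Psi^2$ at a spatial maximum where $\Psi\ge C(\alpha)r^{-4\alpha}$, and the claim follows.
\end{proof}

By the maximum principle applied to $\cP F=4\alpha F^2$, the two functions
\begin{equation}\label{e:mono}
\frac1{\min F}-4\alpha(T-t),\qquad 4\alpha(T-t)-\frac1{\max F}
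\end{equation}
are non-increasing. In particular, $F$ has a positive lower bound. If $\min s$ did not tend to zero, Lemma \ref{l:tso} and (R) would extend the solution past $T$. So $\min s\to0$, and $F=-\partial_t\log s$ is unbounded. Both functions in \eqref{e:mono} therefore have nonnegative limits, which gives
\begin{equation}\label{e:minmax}
\min F\le\frac1{4\alpha(T-t)}\le\max F .
\end{equation}

\begin{lemma}\label{l:life}
We have $C^{-1}\le A^\circ(t)\,(T-t)^{1/(2\alpha)}\le C$, and $K_t$ contains a centered ellipse of area at least $C^{-1}(T-t)^{1/(2\alpha)}$.
\end{lemma}
\begin{proof}
We prove this for $t=0$, with $C$ depending only on $\alpha$. The claims are invariant under $GL(2)$. Choose $\xi_1,\xi_2\in K_0^\circ$ maximizing $|[\xi_1,\xi_2]|$, and apply a linear map so that these points are $(\pm1,-1)$. By maximality, $K_0^\circ\subset\{|x|+|y|\le2\}$. Hence $1\le A^\circ(0)\le8$, the body $K_0$ contains the centered disk of radius $1/2$, and $K_0\subset\{y\ge|x|-1\}$. The disk gives $T\ge C^{-1}$. It remains to show that $T\le C$.

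Consider the arc $y=x^2/8-\varepsilon(t)$, $|x|\le4$, with $0<\varepsilon\le2$. On it, $xy_x-y\in[\varepsilon,4]$. So the right side of \eqref{e:graph} is at least $2c\,\varepsilon^\mu$ there, where $\mu=\max(0,1-3\alpha)<1$ and $c=c(\alpha)>0$. Let $\varepsilon(0)=2$ and $\dot\varepsilon=-c\,\varepsilon^\mu$.

The arc is initially disjoint from $K_0$, and its endpoints stay outside $K_0$. At a first point of contact, $\partial K_t$ would be a graph tangent to the arc from above, with $f_{xx}\ge1/4$ and $f_t\le c\,\varepsilon^\mu$. This contradicts \eqref{e:graph}. Thus $(0,-\varepsilon(t))\notin K_t$. Since $\varepsilon$ reaches zero in a time depending only on $\alpha$, we get $T\le C$.
\end{proof}

\begin{proposition}\label{p:est}
On $[0,T)$ we have
\[
F\le\frac C{T-t},\qquad |DF|\le\frac C{T-t},\qquad LF\ge-\frac C{T-t}.
\]
\end{proposition}
\begin{proof}
Fix $t_0$. By Lemma \ref{l:life}, after a map in $SL(2)$ the body $K_{t_0}$ contains the centered disk of radius $4r$, where $r=C^{-1}(T-t_0)^{1/(4\alpha)}$. By the containment principle, $s\ge2r$ up to the time $t=t_0+\eta(T-t_0)$, with a fixed $\eta\in(0,1)$. Lemma \ref{l:tso} gives the first estimate at this time. Every $t\geq \eta T$ arises in this way, and the interval $[0,\eta T]$ is compact.

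At a positive spatial maximum of $DF$ we have $E=-(DF)^2/(2\alpha F)$ and $DE\le(DF)^3/(2\alpha F^2)$. So \eqref{e:DF} gives
\[
\partial_tDF\le-\frac{(DF)^3}{4\alpha F}+8\alpha F\,DF,
\]
which is negative if $DF>6\alpha F$. Negative minima are treated in the same way, and the second estimate follows. By \eqref{e:E} and the first two estimates, $\partial_tE>0$ at a spatial minimum where $E\le-C/(T-t)$ with $C$ large. This gives the third estimate.
\end{proof}

\begin{corollary}\label{c:sector}
Let $\beta=\min(\alpha,1)$. For every closed cone $\Sigma$ with apex at the origin, not necessarily convex,
\[
A(K_t\cap\Sigma)^\beta-A(K_T\cap\Sigma)^\beta\le C(T-t)^{\beta/(2\alpha)},
\]
with $C$ independent of $\Sigma$.
\end{corollary}
\begin{proof}
The logarithm of the radial function of $K_t$ decreases at the rate $F$. Write $A_\Sigma=A(K_t\cap\Sigma)$. By H\"older's inequality, Lemma \ref{l:life} and Proposition \ref{p:est},
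\begin{align*}
-\frac{d}{dt}A_\Sigma=\int_{\partial K_t\cap\Sigma}F\,d\rho&\le(\max\kappa_0)^{\alpha-\beta}(2A^\circ)^\beta(2A_\Sigma)^{1-\beta}\\
&\le C(T-t)^{\frac\beta{2\alpha}-1}A_\Sigma^{1-\beta}.
\end{align*}
Now integrate from $t$ to $T$.
\end{proof}

Take $\Sigma=\R^2$ and use Lemma \ref{l:life}. We see that $AA^\circ$ is bounded if $A(K_T)=0$, while $AA^\circ\to\infty$ if $A(K_T)>0$.

\section{Convergence to a point}
We call a solution \emph{vanishing} if $A(K_T)=0$. For such a solution put
\[
\tilde K_\tau=(4\alpha(T-t))^{-1/(4\alpha)}K_t,\qquad\tau=-\tfrac14\log(T-t).
\]
The function $u=\log\tilde s$ satisfies
\begin{equation}\label{e:norm}
u_\tau=\frac1\alpha\big(1-\tilde\kappa_0^\alpha\big),\qquad \tilde\kappa_0^{-1}=e^{4u}(u_{\theta\theta}+u_\theta^2+1).
\end{equation}
Centered ellipses of area $\pi$ are stationary. The linearization at the unit disk $B$ is $w_\tau=w_{\theta\theta}+4w$.

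Let $j$ be a large integer. By \eqref{e:minmax}, $\partial\tilde K_j$ has a point where $\tilde\kappa_0=1$. Let $\cE_j$ be the centered osculating ellipse there. It has area $\pi$, and we choose $g_j\in SL(2)$ with $g_j\cE_j=B$.

\begin{lemma}\label{l:modulo}
For a vanishing solution, $g_j\tilde K_{j+\tau}\to B$ smoothly as $j\to\infty$, uniformly for $\tau\in[0,1]$.
\end{lemma}
\begin{proof}
By Section 2, the area of $\tilde K_\tau$ lies between positive constants, and $\tilde\kappa_0^\alpha$ is bounded and uniformly Lipschitz in the area parameter of $\tilde K_\tau$. By \eqref{e:mahler}, the oscillation of $\tilde\kappa_0^\alpha$ is therefore small whenever $\frac d{d\tau}(AA^\circ)$ is small. Since $AA^\circ$ is bounded, every interval $[\tau-1,\tau]$ contains a time at which this oscillation is $o(1)$, as $\tau\to\infty$. At that time $\tilde\kappa_0=1+o(1)$, by \eqref{e:minmax}. The monotonicity of the functions \eqref{e:mono} carries this to time $\tau$. Thus $\tilde\kappa_0\to1$ uniformly.

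Now \eqref{e:hill} gives $g_j\tilde K_j\to B$. By \eqref{e:norm}, the support functions of $g_j\tilde K_{j+\tau}$ tend to $1$ uniformly for $|\tau|\le1$, and (R) completes the proof.
\end{proof}

\begin{lemma}\label{l:four}
Let $K_t$ and $K^*_t$ be different vanishing solutions with the same final time. Then the difference of their support functions changes sign at least four times for every $t\in[0,T)$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the $L^2$ projection onto the span of $1,\cos\theta,\sin\theta$. We first show that a continuous function $w$ with at most two sign changes satisfies
\begin{equation}\label{e:weak}
\Big|\int w\psi\,d\theta\Big|\le C\|\psi\|_{C^2}\|\Pi w\|\qquad\text{for all }\psi\in C^2(\mathbb S^1).
\end{equation}
This is clear if $w$ has one sign. Otherwise, after a rotation and a change of sign, $w\cdot(\cos\theta-\cos\theta_0)\ge0$ for some $\theta_0\in(0,\pi/2]$. Let $l=c_0+c_1\sin\theta$ agree with $\psi$ at $\pm\theta_0$. Then $|c_0|+|c_1|\le C\|\psi\|_{C^1}$, and on $[-\pi,\pi]$
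\[
|\psi-l|\le C\|\psi\|_{C^2}|\theta^2-\theta_0^2|\le C'\|\psi\|_{C^2}|\cos\theta-\cos\theta_0|.
\]
Both $\int wl\,d\theta$ and $\int w\,(\cos\theta-\cos\theta_0)\,d\theta$ depend only on $\Pi w$, so \eqref{e:weak} follows.

Suppose the lemma fails at some time. By Theorem \ref{t:sturm}, at all later times the difference is not identically zero and has at most two sign changes. Let $g_j$ and $g_j^*$ be the maps of Lemma \ref{l:modulo} for the two solutions. The support function of $g_j\tilde K_j^*$ is $1+o(1)$ times that of the ellipse $g_j(g_j^*)^{-1}B$. These ellipses tend to $B$, because otherwise the directions of their axes would give four sign changes. Hence also $g_j\tilde K^*_{j+\tau}\to B$ smoothly. Moreover $g_{j+1}g_j^{-1}B\to B$, so after composing the $g_j$ with rotations we may assume that $g_{j+1}g_j^{-1}\to I$.

Let $w_j(\cdot,\tau)$ be the logarithm of the ratio of the support functions of $g_j\tilde K_{j+\tau}$ and $g_j\tilde K^*_{j+\tau}$. Then $w_j\to0$. By \eqref{e:norm},
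\[
\partial_\tau w_j=(1+e_2)\,\partial_\theta^2w_j+e_1\,\partial_\theta w_j+(4+e_0)w_j ,
\]
where $e_0,e_1,e_2\to0$ smoothly on $\mathbb S^1\times[0,1]$ as $j\to\infty$. Integration by parts and \eqref{e:weak} give
\[
\partial_\tau\Pi w_j=(\partial_\theta^2+4)\Pi w_j+o(\|\Pi w_j\|).
\]
The eigenvalues here are $4$ and $3$, so $\|\Pi w_j(\cdot,1)\|\ge e^2\|\Pi w_j(\cdot,0)\|$ for large $j$.

The function $w_{j+1}(\cdot,0)$ is the composition of $w_j(\cdot,1)$ with a diffeomorphism of $\mathbb S^1$ that tends smoothly to the identity. By a change of variables and \eqref{e:weak}, this alters $\|\Pi w_j(\cdot,1)\|$ by a factor $1+o(1)$. So $\|\Pi w_j(\cdot,0)\|$ eventually at least doubles at each step. Since it tends to zero, it vanishes for large $j$. Then $w_j(\cdot,0)\equiv0$ by \eqref{e:weak}, a contradiction.
\end{proof}

\begin{proposition}\label{p:ellipse}
For a vanishing solution, $\tilde K_\tau$ converges smoothly to a centered ellipse of area $\pi$.
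\end{proposition}
\begin{proof}
We may assume that $\tilde K_\tau$ is not a stationary ellipse. The function $\tilde s-s_{\cE_k}$ has a multiple zero at time $k$, and by Lemma \ref{l:four} it has at least four zeros afterwards. So it has at least five zeros at any time $j<k$.

The support function $h$ of a centered ellipse with semi-axes $\lambda\ge1+\varepsilon$ and $1/\lambda$ satisfies $(hh_\theta)^2=(\lambda^2-h^2)(h^2-\lambda^{-2})$. So $|h_\theta|\ge c(\varepsilon)>0$ wherever $h$ is close to $1$. A function sufficiently close to $1$ in $C^1$, depending only on $\varepsilon$, therefore meets $h$ at most once on each of the four intervals where $h$ is monotone.

Applying this to the support function of $g_j\tilde K_j$, we find that $g_j\cE_k\to B=g_j\cE_j$ as $j\to\infty$, uniformly in $k>j$. Thus $\log s_{\cE_j}$ is a Cauchy sequence in $C^0$. So the ellipses $\cE_j$ converge and the $g_j$ are bounded. Lemma \ref{l:modulo} now gives the claim.
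\end{proof}

\begin{proposition}\label{p:origin}
Every $K\in\mathcal K$ has exactly one interior point $o$ such that the solution starting from $K-o$ is vanishing.
\end{proposition}
\begin{proof}
Let $o_1,o_2$ be two such points. Choose $\lambda>0$ so that the solutions starting from $K-o_1$ and $\lambda(K-o_2)$ have the same final time. Their initial support functions differ by
\[
(1-\lambda)s_K-\langle o_1-\lambda o_2,z\rangle .
\]
This is either a linear function or a multiple of the support function of a translate of $K$. The set where a support function is negative is empty or an arc, so there are at most two sign changes. By Lemma \ref{l:four}, $K-o_1=\lambda(K-o_2)$. Hence $\lambda=1$ and $o_1=o_2$.

For existence we use a retraction argument of Wa\.zewski type. The Blaschke--Santal\'o inequality states that $AA^\circ\le\pi^2$ for a convex body whose centroid is the origin \cite{Sch}. The function $o\mapsto A((K-o)^\circ)$ is convex and tends to infinity at $\partial K$. So
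\[
U=\{o:\ A(K)A((K-o)^\circ)\le2\pi^2\}
\]
is a convex body, and the centroid $c_K$ of $K$ is in its interior.

Suppose that no $o\in U$ gives a vanishing solution. Then each solution reaches $AA^\circ=2\pi^2$ at some time $t(o)$. At that time it is not a centered ellipse, so the inequality in \eqref{e:mahler} is strict. Thus $t(o)$ is unique and continuous. The centroid of the solution at time $t(o)$ is then a continuous vector field on $U$ without zeros. On $\partial U$ it equals $c_K-o$, which has winding number one. This is impossible.
\end{proof}

\section{Self-similar curves}
Consider a $C^2$ curve $\gamma:\R\to\R^2$ with $[\gamma,\gamma']=1$ and $\gamma''=-\kappa_0\gamma$. We call it \emph{admissible} if it meets each line through the origin at most twice, and $\kappa_0$ is nonnegative, bounded, integrable and not identically zero. We call it \emph{self-similar} if, in addition, there is a nontrivial relation
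\begin{equation}\label{e:relation}
c_0+c_1F+w_M=0,\qquad c_0,c_1\in\R,\quad M\in\mathfrak{sl}(2),
\end{equation}
where $F=\kappa_0^\alpha$. We do not assume that $\kappa_0$ is positive.

\begin{proposition}\label{p:class}
Up to $GL^+(2)$, a self-similar curve is the graph of an even solution $\phi:\R\to\R$ of \eqref{e:profile} with $\phi_{xx}>0$, for some $0<a<b$ with $a+b=\frac1{2\alpha}$. The only critical point of $F$ on the graph is a nondegenerate maximum at $(0,-1)$. The ratio $\phi(x)/|x|^{b/a}$ has a finite positive limit as $|x|\to\infty$.
\end{proposition}
\begin{proof}
For a quadratic form $Q$, put $q=Q(\gamma)$, $\zeta=q'$, $W=4Q(\gamma')$ and $\Delta=-4\det Q$. Then
\begin{equation}\label{e:system}
q'=\zeta,\qquad\zeta'=\tfrac12W-2\kappa_0q,\qquad W'=-4\kappa_0\zeta,\qquad\zeta^2-qW=\Delta .
\end{equation}
The map $M\mapsto Q(X)=\frac12[MX,X]$ is a bijection from $\mathfrak{sl}(2)$ to the quadratic forms, and under it $\zeta=w_M$. We take $Q$ from \eqref{e:relation}, so that $\zeta$ is bounded.

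\emph{Step 1: behavior at infinity.} Each coordinate of $\gamma$ has a fixed sign near $+\infty$, and its absolute value is concave there. So $\gamma'$ and $\gamma/\rho$ have a common limit $v$. As $q=O(\rho)$, we have $Q(v)=0$, and hence $W\to0$. The same holds at $-\infty$. Therefore
\begin{equation}\label{e:moment}
\int_\R\kappa_0\zeta\,d\rho=0 .
\end{equation}
If $c_1=0$, then $\zeta$ is constant, so $\zeta=0$ by \eqref{e:moment}. Then \eqref{e:system} gives $W=0$ and $q=0$, and the relation is trivial. We may therefore write
\[
F=c-\zeta ,
\]
and $c>0$ by \eqref{e:moment}. Since $\kappa_0$ is integrable, $Q\ne0$, so $q$ has at most four zeros. Hence $F'=2\kappa_0q-W/2$ is bounded on one side near each end. As $F^{1/\alpha}$ is integrable, $F\to0$ and $\zeta\to c$ at both ends.

\emph{Step 2: the zeros of $q$.} Since $q\sim c\rho$ takes both signs, $\Delta=d^2$ with $d>0$. At a zero of $q$ we have $\zeta=\pm d$, so $q$ has one or three zeros. Let $\rho_-$ and $\rho_+$ be the first and the last. At these points $\zeta=d$, so $d\le c$.

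On $(\rho_+,\infty)$ we have $q>0$, and $|\zeta|<d$ implies $W<0$ and $\zeta'<0$. Since $\zeta\to c\ge d$, it follows that $\zeta\ge d$ on $[\rho_+,\infty)$. The reflection
\begin{equation}\label{e:reflect}
(q,\zeta,W)(\rho)\mapsto(-q,\zeta,-W)(-\rho)
\end{equation}
preserves \eqref{e:system}, with $\kappa_0=(c-\zeta)^{1/\alpha}$. So also $\zeta\ge d$ on $(-\infty,\rho_-]$. By \eqref{e:moment}, $\zeta$ is negative somewhere. Thus there are three zeros, and we place the middle one at $\rho=0$.

If $d=c$, then $\kappa_0=0$ outside $[\rho_-,\rho_+]$. From \eqref{e:moment} and $q(\rho_\pm)=0$ we would get
\[
\int_{\rho_-}^{\rho_+}\big((c-\zeta)^{1/\alpha}-c^{1/\alpha}\big)\zeta\,d\rho=0,
\]
although the integrand is negative wherever $\zeta\ne0$. So $d<c$. At a zero of the nonnegative $C^1$ function $F$ we would have $\zeta=c$ and $\zeta'=0$, hence $W=0$ and $c=d$. Thus $F>0$, and \eqref{e:system} is a smooth autonomous system along $\gamma$.

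\emph{Step 3: symmetry.} On $[\rho_+,\infty)$ we can use $q\in[0,\infty)$ as the variable. Then
\[
\frac{dW}{dq}=-4\Big(c-\sqrt{d^2+qW}\Big)^{1/\alpha},\qquad W(\infty)=0 .
\]
The right side is non-decreasing in $W$. So the distance between two solutions is non-decreasing, and at most one solution tends to zero. Hence $(q,\zeta,W)$ and its reflection \eqref{e:reflect} have the same data at their last zeros, and they differ by a shift of $\rho$. Both have their middle zero at $0$, so they coincide. In particular, $\kappa_0$ is even and $W(0)=0$.

Apply a map in $SL(2)$ so that $Q=d\cdot xy$, and write $\gamma=(x,y)$. Then $\zeta=d(xy'+x'y)$ and $W=4d\,x'y'$. From $\zeta(0)=-d$ and $xy'-x'y=1$ we get $x'y=-1$ at $\rho=0$, and so $x(0)=0$. After a diagonal map in $SL(2)$, $\gamma(0)=(0,-1)$ and $\gamma'(0)=(1,0)$. So $x$ is odd and $y$ is even. Since $x$ has at most two zeros, it vanishes only at $0$, and $\rho_\pm$ are the zeros of $y$.

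\emph{Step 4: shape.} A positive, strictly concave function on a half-line $(\rho_1,\infty)$ has positive derivative. Also $y$ is strictly convex on $(0,\rho_+)$. Hence $x',y',W>0$ for $\rho>0$.

By \eqref{e:system}, $\zeta'>0$ on $(0,\rho_+]$. At any critical point of $\zeta$ we have $\zeta''=-4\kappa_0\zeta$. A critical point in $(\rho_+,\infty)$ would thus be a strict local maximum. Since $\zeta<c$ and $\zeta\to c$, it would be followed by a local minimum, which is impossible. So $\zeta'>0$ for all $\rho>0$, and $\zeta''(0)>0$. This proves the claim about $F$.

With $a=c-d$ and $b=c+d$ we have
\[
F=a\,xy'-b\,x'y=w_{\diag(a,b)} .
\]
Applying $\diag(\lambda,1)$ to the curve multiplies $a$ and $b$ by $\lambda^{-2\alpha}$, so we may assume $a+b=\frac1{2\alpha}$. For large $\rho$,
\[
\big(\log(y^a/x^b)\big)'=\frac F{xy},\qquad xy\sim\frac cd\,\rho .
\]
Since $F$ is bounded and $F^{1/\alpha}$ is integrable, H\"older's inequality shows that $F/\rho$ is integrable at infinity. So $y/x^{b/a}$ has a finite positive limit, and $x\to\infty$. The curve is therefore an entire graph, and $F=w_{\diag(a,b)}$ is the equation \eqref{e:profile}.
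\end{proof}

\begin{proposition}\label{p:unique}
Consider two self-similar curves, for the powers $\alpha_1$ and $\alpha_2$, with ratios $b/a$ equal to $m_1$ and $m_2$. If $\alpha_2\le\alpha_1$ and $m_2\ge m_1$, then $\alpha_1=\alpha_2$ and $m_1=m_2$.
\end{proposition}
\begin{proof}
We keep the notation of the last proof. For $\rho>0$ we can use
\[
\xi=\zeta/d\in(-1,\nu),\qquad\nu=\frac cd=\frac{m+1}{m-1},
\]
as the variable. Put $V=W^2/(4d^2\kappa_0)>0$. By \eqref{e:system}, $\zeta'W=2d^2\kappa_0(V+1-\xi^2)$. Hence $V>\xi^2-1$, and
\begin{equation}\label{e:V}
\frac{d\log V}{d\xi}=\frac1{\alpha(\nu-\xi)}-\frac{4\xi}{V+1-\xi^2}.
\end{equation}
As $\rho\to0$ we have $W\sim4d\kappa_0(0)\rho$ and $\xi+1\sim2\kappa_0(0)\rho^2$, so $V\sim2(\xi+1)$. For $\xi>1$,
\[
\frac{d\log q}{d\xi}=\frac{2\xi V}{(\xi^2-1)(V+1-\xi^2)} .
\]
Since $q\to\infty$ as $\xi\to\nu$, this derivative is unbounded there, and so
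\begin{equation}\label{e:end}
\liminf_{\xi\to\nu}\frac V{\xi^2-1}=1 .
\end{equation}

Suppose that $\alpha_2\le\alpha_1$ and $\nu_2\le\nu_1$, with at least one strict inequality. By \eqref{e:V}, the function $Y=\log(V_2/V_1)$ satisfies
\[
Y_\xi=h_0+\xi h_1Y\quad\text{on }(-1,\nu_2),\qquad Y(-1+)=0,
\]
with positive functions $h_0,h_1$. On $(-1,0]$ we have $Y_\xi>0$ wherever $Y\le0$. Together with $Y(-1+)=0$, this forces $Y>0$ on $(-1,0]$. Then $Y$ is increasing on $[0,\nu_2)$. So $V_2\ge e^{Y(0)}V_1>e^{Y(0)}(\xi^2-1)$ there, which contradicts \eqref{e:end}.
\end{proof}

The existence of a self-similar curve will come from the flow itself.

\section{Normalized flow at the singular point}
In this section $K_t$ is a solution with $A(K_T)>0$. Such solutions exist by Proposition \ref{p:origin}. Since $\min s\to0$, the origin lies on $\partial K_T$.

For $X\in\partial K_t$, let $N(X,t)$ be the linear map of determinant $(T-t)^{-1/(2\alpha)}$ which sends $X$ to $(0,-1)$ and the tangent line at $X$ to a horizontal line. A \emph{blow-up sequence} consists of times $t_i\to T$ and points $X_i\in\partial K_{t_i}$ at which $(T-t_i)F$ has a positive lower bound. By \eqref{e:minmax}, maximum points of $F$ have this property. We put
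\[
N_i=N(X_i,t_i),\qquad K^i_\sigma=N_iK_{T+(T-t_i)\sigma},\qquad-1\le\sigma\le0 .
\]
These are solutions of \eqref{e:flow} with final time $0$, and $F^i=(T-t_i)F$. They satisfy Lemma \ref{l:life}, Proposition \ref{p:est} and Corollary \ref{c:sector} with constants independent of $i$. Let $\gamma_i$ be the area parametrization of $\partial K^i_{-1}$ with $\gamma_i(0)=(0,-1)$ and $\gamma_i'(0)=(1,0)$.

\begin{lemma}\label{l:compact}
A subsequence of $\gamma_i$ converges in $C^2_{loc}(\R)$ to an admissible curve $\gamma$ with $F(0)>0$. Let $\Theta$ be the open interval of normal angles of the component of $\{F>0\}$ that contains $0$. Along a further subsequence, the support functions of $K^i_\sigma$ and their first two $\theta$-derivatives converge locally uniformly on $\Theta\times[-1,0)$. The convergence is smooth for $\sigma>-1$, and the limit solves \eqref{e:flow} with $F>0$.
\end{lemma}
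\begin{proof}
By Proposition \ref{p:est}, both $F$ and $F'=\sqrt{\kappa_0}\,DF$ are bounded on $\gamma_i$, uniformly in $i$. So \eqref{e:hill} gives a $C^2_{loc}$ limit. The period of $\gamma_i$ is $2A(t_i)\det N_i$, which tends to infinity. Hence the polar angle of $\gamma$, which is strictly increasing, varies by less than $2\pi$ on every compact interval. By Lemma \ref{l:life}, $\int\kappa_0\,d\rho\le C$. So $\gamma$ is admissible.

Let $\Theta'\subset\Theta$ be a compact interval and let $\sigma'<0$. For $\sigma\le\sigma'$, Proposition \ref{p:est} gives $|\partial_\sigma\log s^i|\le C$ and $\partial_\sigma\log F^i\ge-C$. So $s^i$, $F^i$ and $\rr^i$ lie between positive constants on $\Theta'\times[-1,\sigma']$ for large $i$. The bound on $DF^i$ then bounds $s^i(\cdot,\sigma)$ in $C^3(\Theta')$. As $s^i$ is uniformly Lipschitz in $\sigma$, interpolation gives compactness in $C([-1,\sigma'];C^2(\Theta'))$. The rest follows from (R).
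\end{proof}

\begin{lemma}\label{l:diverge}
The maps $g_i=N_i/\sqrt{\det N_i}\in SL(2)$ satisfy $\|g_i\|\to\infty$.
\end{lemma}
\begin{proof}
Suppose that $g_i\to g$ along a subsequence, and take a limit as in Lemma \ref{l:compact}. Since $\gamma$ is admissible, $F(\cdot,-1)$ is not constant on $\Theta$. So $F_\theta\ne0$ at some point of $\Theta\times(-1,0)$.

At this point, choose a quadratic form with $q=1$ and $\zeta=\zeta'=0$, in the notation of \eqref{e:system}. Then $\zeta''=-2\kappa_0'\ne0$. So for some $M\in\mathfrak{sl}(2)$ the function $w=w_M$ satisfies $w=w_\theta=0$ and $w_{\theta\theta}\ne0$ there. By \eqref{e:lin}, also $w_\sigma\ne0$. Thus the map $(\theta,\sigma)\mapsto(w,w_\theta)$ has a nondegenerate zero.

Now consider the fixed solution $w_{g^{-1}Mg}$ of \eqref{e:lin} on $K_t$. Transplanted to $K^i_\sigma$, it converges smoothly to $w$ near this point. So it is not identically zero, and it has multiple zeros at a sequence of times tending to $T$. This contradicts Theorem \ref{t:sturm}.
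\end{proof}

\begin{proposition}\label{p:limit}
Every limit curve $\gamma$ in Lemma \ref{l:compact} is self-similar.
\end{proposition}
\begin{proof}
Otherwise the functions $w=c_0+c_1F+w_M$ on $\gamma$ form a five-dimensional space. So there are points $\rho_1<\dots<\rho_5$ at which their values can be prescribed. Choose $w$ with alternating signs at these points. This is an open condition on $M$. By Lemma \ref{l:diverge}, the matrices $M$ for which $M_i=N_i^{-1}MN_i$ stays bounded form a proper subspace of $\mathfrak{sl}(2)$. After perturbing $M$ and passing to a subsequence, we may therefore assume that
\[
\|M_i\|\to\infty,\qquad M_i/\|M_i\|\to M_\infty .
\]
Since $\det M_i=\det M$, the matrix $M_\infty$ is nilpotent. In suitably rotated coordinates, $M_\infty(x,y)=\pm(y,0)$.

Consider the following solution of \eqref{e:lin} on the original curves:
\[
w_i=c_0\big(1-4\alpha(T-t)F\big)+(c_1+4\alpha c_0)(T-t_i)F+w_{M_i}.
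\]
At $t=0$, the functions $w_i/\|M_i\|$ converge in $C^1$ to $w_{M_\infty}=\pm y\cos\theta/s$. This function has exactly four zeros, all simple. They are the two points of $\partial K_0$ on the $x$-axis and the two points with horizontal tangent. By Theorem \ref{t:sturm}, $w_i(\cdot,t_i)$ has at most four zeros for large $i$.

At time $t_i$ we have $w_i=c_0+c_1(T-t_i)F+w_{M_i}$. Transplanted to $\gamma_i$, this converges locally uniformly to $w$. So the arc $J_i\subset\partial K_{t_i}$ corresponding to $[\rho_1,\rho_5]$ contains four zeros, and $w_i$ has a fixed sign on the complementary arc. Hence
\[
\int_{\partial K_{t_i}}|w_i|\,d\rho\le\Big|\int_{\partial K_{t_i}}w_i\,d\rho\Big|+2\int_{J_i}|w_i|\,d\rho .
\]
The last term tends to zero, because $w_i$ is bounded on $J_i$ and $J_i$ has $\rho$-length $(\rho_5-\rho_1)/\det N_i$. The first term on the right is bounded, because $w_i-w_{M_i}$ is bounded and $\int w_{M_i}\,d\rho=0$ by the divergence theorem. So $\int|w_{M_i}|\,d\rho$ is bounded. By the divergence theorem again,
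\[
\int_{K_{t_i}}\big\langle\nabla(xy),M_i(x,y)\big\rangle\,dx\,dy=\int_{\partial K_{t_i}}xy\,w_{M_i}\,d\rho=O(1).
\]
Dividing by $\|M_i\|$ and letting $i\to\infty$, we obtain $\int_{K_T}y^2\,dx\,dy=0$. This contradicts $A(K_T)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:profile}]
Existence, evenness and the asymptotics follow from Propositions \ref{p:limit} and \ref{p:class}.

Conversely, let $\phi$ be an entire solution of \eqref{e:profile} with $\phi_{xx}>0$, and let $H=x\phi_x-\phi$. Then $H_x=x\phi_{xx}$, so $H\ge1$. On the graph, $d\rho=H\,dx$ and $0<F=a-(b-a)\phi/H\le b$. Also $\kappa_0\,d\rho=dH/(xH^2)$ is integrable at infinity. Since $F=w_{\diag(a,b)}$, the graph is a self-similar curve. Proposition \ref{p:unique} now gives the uniqueness of $m$ and its strict monotonicity in $\alpha$. The function $\phi$ is then determined by its initial data. For $\alpha=1/3$, the function $x^2/2-1$ solves \eqref{e:profile} with $a=1/2$ and $b=1$.
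\end{proof}

Put $\Gamma_\sigma=\diag(|\sigma|^a,|\sigma|^b)\Gamma$ for $\sigma<0$. As $\sigma\uparrow0$, these sets decrease to
\[
\Gamma_0=\{y\ge\ell|x|^m\}.
\]
Let $N(t)=N(X,t)$, where $X$ is any maximum point of $F(\cdot,t)$. Convergence of closed convex sets is understood locally, in the Hausdorff sense.

\begin{proposition}\label{p:flowlimit}
For each $\sigma\in[-1,0]$, the sets $N(t)K_{T+(T-t)\sigma}$ converge to $\Gamma_\sigma$ as $t\to T$. For $\sigma\in(-1,0)$ the boundaries converge smoothly on compact sets.
\end{proposition}
\begin{proof}
It suffices to identify the limit along each subsequence given by Lemma \ref{l:compact}. By Propositions \ref{p:limit} and \ref{p:class}, $\gamma$ is the boundary of $P(-1)\Gamma$ for some $P(-1)\in GL^+(2)$. In particular, $\Theta$ has length $\pi$.

Fix $\sigma\in(-1,0)$. The points of $\partial K^i_\sigma$ with a given normal angle in $\Theta$ define another blow-up sequence. Its normalizing maps differ from $N_i$ by a sequence converging in $GL^+(2)$. So the limit arc at time $\sigma$ is contained in $P(\sigma)\partial\Gamma$ for some $P(\sigma)\in GL^+(2)$. The normals of both curves fill open intervals of length $\pi$, so the curves coincide. By convexity, $K^i_\sigma\to P(\sigma)\Gamma$.

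The map $P(\sigma)$ is determined by the position, the tangent line and the value of $F$ at the unique critical point of $F$. As this point is a nondegenerate maximum, $P$ is continuous on $[-1,0)$ and smooth on $(-1,0)$. For the same reason, only the identity in $GL^+(2)$ preserves $\Gamma$. Hence $w_M\equiv0$ on $\partial\Gamma$ only if the matrix $M$ is zero.

Pulled back to $\partial\Gamma$, the function $\partial_\sigma\log s$ is $w_{P^{-1}\dot P}$, and $F$ is $(\det P)^{-2\alpha}w_{\diag(a,b)}$. The flow equation therefore becomes
\[
P^{-1}\dot P=-(\det P)^{-2\alpha}\diag(a,b).
\]
Taking traces gives $(\det P)^{2\alpha}=\sigma_*-\sigma$ for some $\sigma_*\ge0$. So
\[
P(\sigma)=P_0\diag\big((\sigma_*-\sigma)^a,(\sigma_*-\sigma)^b\big),\qquad P_0\in SL(2).
\]
If $\sigma_*>0$, there is a fixed centered disk that lies in $K^i_\sigma$ for each $\sigma<0$ and all large $i$. This contradicts the containment principle when $|\sigma|$ is small. So $\sigma_*=0$. Since $F$ attains its maximum on $\gamma$ at $(0,-1)$, where the tangent is horizontal, $P_0=I$. This proves the claim for $\sigma<0$.

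Let $K_\infty$ be a subsequential limit of $K^i_0=N_iK_T$. Then $K_\infty\subset\bigcap_{\sigma<0}\Gamma_\sigma=\Gamma_0$. Let $\Sigma=\{|y|\le R|x|\}$. For fixed $\sigma<0$, the sets $K^i_\sigma\cap\Sigma$ are uniformly bounded, as one sees from tangent lines of slopes $\pm2R$. Corollary \ref{c:sector} gives in the limit
\[
A(\Gamma_\sigma\cap\Sigma)^\beta-A(K_\infty\cap\Sigma)^\beta\le C|\sigma|^{\beta/(2\alpha)} .
\]
Letting $\sigma\to0$ and then $R\to\infty$, we find that $\Gamma_0\setminus K_\infty$ has area zero. So $K_\infty=\Gamma_0$.
\end{proof}

It remains to replace the moving frames $N(t)$ by a fixed one. For this we study the final curve.

\begin{lemma}\label{l:final}
After a rotation, $K_T\subset\{y\ge0\}$, and near the origin $\partial K_T$ is the graph of a function $f_T$ such that the limits $\ell_\pm=\lim_{x\to0^\pm}f_T(x)/|x|^m$ exist in $(0,\infty)$.
\end{lemma}
\begin{proof}
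By Proposition \ref{p:flowlimit}, $N(t)^{-1}$ eventually maps any compact subset of the interior of $\Gamma_0$ into $K_T$. So these maps are bounded, and each of their limits is bounded on $\Gamma_0$. Since $\Gamma_0$ lies in no strip, $N(t)^{-1}\to0$.

Choose $Z_1,\dots,Z_4\in\partial K_T$, depending on $t$, whose images under $N(t)$ tend to the points of $\partial\Gamma_0$ with $x=-2,-1,1,2$. Then $Z_1,Z_2$ tend to the origin along one side of $\partial K_T$, and $Z_3,Z_4$ along the other. The linear invariant
\[
\frac{[Z_1,Z_2][Z_3,Z_4]}{[Z_1,Z_3][Z_2,Z_4]}
\]
has a nonzero limit, because $m>1$. It would tend to zero if $\partial K_T$ had a corner at the origin, or contained a segment ending there. So, after a rotation, the lower boundary of $K_T$ over some interval $[-x_1,x_1]$ is the graph of a convex function $f_T$ with $f_T(x)=o(|x|)$ and $f_T(x)>0$ for $x\ne0$. For small $x_1$, the lower boundary of $K_t$ over this interval is the graph of a solution $f$ of \eqref{e:graph}, and $f(\cdot,t)\uparrow f_T$. Fix $t_*<T$ with $f(\pm x_1,t_*)>0$.

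For $\lambda>0$ let
\[
\phi_\lambda(x,t)=\lambda(T-t)^b\phi\big(\lambda x/(T-t)^a\big).
\]
By $SL(2)$ invariance, $\phi_\lambda+\vartheta x$ solves \eqref{e:graph} for every $\vartheta\in\R$. As $t\to T$, $\phi_\lambda$ increases to $\ell\lambda^{m+1}|x|^m$. For all but at most two values of $\lambda$, the function $f-\phi_\lambda$ has no zero at $\pm x_1$ when $t$ is close to $T$. For these $\lambda$, Theorem \ref{t:sturm} shows that $f_T-\ell\lambda^{m+1}|x|^m$ has finitely many sign changes. Hence the limits $\ell_\pm$ exist in $[0,\infty]$.

To exclude $0$ and $\infty$, take either $v=f-\phi_\lambda$ with $\lambda$ small, or $v=\phi_\lambda-f$ with $\lambda$ large. In both cases, for small $|\vartheta|$, the function $v+\vartheta x$ is positive at $\pm x_1$ for $t_*\le t\le T$. It also has at most two zeros at time $t_*$. In the first case this holds because it is strictly convex. In the second case, at any zero the number $\lambda|x|/(T-t_*)^a$ is close to the positive zero of $\phi$. So the derivative there is of order $\lambda^2$ and has the sign of $x$, which allows only one zero on each side of $0$.

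By Theorem \ref{t:sturm}, $v(\cdot,T)+\vartheta x$ has at most two sign changes. Suppose that $v(x_2,T)<0$, say with $x_2>0$. Recall that $v(x,T)=o(|x|)$. For small $\vartheta>0$, and then small $\delta>0$, the signs of $v(\cdot,T)+\vartheta x$ at $-x_1,-\delta,\delta,x_2,x_1$ are $+,-,+,-,+$. This is a contradiction. So $v(\cdot,T)\ge0$ in both cases, which gives $0<\ell_\pm<\infty$.
\end{proof}

\begin{lemma}\label{l:smooth}
The curve $\partial K_T\setminus\{0\}$ is smooth and has positive curvature.
\end{lemma}
\begin{proof}
We localize Lemma \ref{l:tso}, in the coordinates of Lemma \ref{l:final}. Fix $\delta>0$ and let $\eta=y-\delta$. The $x$-axis is the only support line of $K_T$ through the origin. So there is $r>0$ such that $s\ge2r$ on $\partial K_t\cap\{\eta\ge0\}$ for all $t<T$. On this set \eqref{e:tso} holds, and $|D\omega|\le C\kappa^{1/2}$, $|D\eta|\le C\kappa^{-1/2}$. From
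\[
\partial_ty=-Fy-DF\,Dy,\qquad Ly=-y-\frac{DF\,Dy}{\alpha F}
\]
we get $\cP\eta=(\alpha-1)Fy$.

At a positive maximum of $\eta^\alpha\Psi$ over $[0,t]$ that occurs at a positive time, we have $D\Psi/\Psi=-\alpha D\eta/\eta$ and $\cP\log(\eta^\alpha\Psi)\ge0$. Using \eqref{e:tso} and dividing by $F$, we obtain
\[
\kappa\le C\big(1+\eta^{-1}+\kappa^{-1}\eta^{-2}\big).
\]
So $\eta\kappa\le C$ there, and hence $\eta^\alpha\Psi\le C$ for all $t<T$. Thus $F$ is bounded on $\{y\ge2\delta\}$.

Consider a compact interval of normals that does not contain $(0,-1)$. For $t$ near $T$, the corresponding points lie in $\{y\geq2\delta\}$ for some $\delta>0$. As $F$ also has a positive lower bound, (R) gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Propositions \ref{p:origin} and \ref{p:ellipse} give the point $o_\alpha(K)$ and part (2). Let $o\ne o_\alpha(K)$, so that $A(K_T)>0$. After a fixed map $g\in SL(2)$ we are in the situation of Lemma \ref{l:final}, with $\ell_+=\ell$.

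Write $Z_3=(x_t,f_T(x_t))$ for the point chosen in that lemma. Since $N(t)$ preserves orientation, $x_t>0$, and $x_t\to0$. Let $S_t=\diag(x_t,x_t^m)$. Then $S_t^{-1}K_T$ converges to the set $\Gamma_0'$ defined by $y\ge\ell_\pm|x|^m$ for $\pm x\ge0$.

Consider the small cap cut from $K_T$ by the chord $[0,Z_3]$. Its images under $S_t^{-1}$ and under $N(t)$ both converge to the convex body $\{\ell x^m\le y\le\ell x,\ 0\le x\le1\}$. So the maps $N(t)S_t$ and their inverses are bounded. Any limit of $N(t)S_t$ maps $\Gamma_0'$ onto $\Gamma_0$ and fixes $(1,\ell)$. It preserves the $x$-axis, which is the only support line of either set at the origin. It also preserves the $y$-axis, which carries the only ray from the origin in either set. Hence it is the identity.

Thus $\ell_-=\ell$ and $N(t)S_t\to I$. Taking determinants gives $x_t^{m+1}\sim(T-t)^{a+b}$, that is, $x_t\sim(T-t)^a$. Therefore
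\[
N(t)\diag\big((T-t)^a,(T-t)^b\big)\to I .
\]
Proposition \ref{p:flowlimit} with $\sigma=-1/2$ now gives the smooth convergence in part (1), and Lemma \ref{l:smooth} completes the proof.
\end{proof}

\section{Expanding flow}
The support function of $K^\circ$ is the reciprocal of the radial function of $K$, and the centro-affine curvatures of the two bodies are reciprocal at corresponding points. So $K_t$ solves \eqref{e:dual} if and only if $K_t^\circ$ solves \eqref{e:flow}, as observed by Stancu \cite{S}.

\begin{proof}[Proof of Theorem \ref{t:dual}]
Apply Theorem \ref{t:main} to the solution $K_t^\circ$. In particular, $T<\infty$. If $K_t^\circ$ is vanishing, taking polars gives the conclusion of part (2), and the bodies $K_t$ exhaust the plane. Otherwise they all lie in the polar of a convex body with the origin on its boundary, which is not the whole plane. In that case the rescaled bodies $K_t^\circ$ converge locally to $\Gamma$, which has the origin in its interior. Their polars then converge to $\Gamma^\circ$ in the Hausdorff metric, which is the conclusion of part (1).

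It remains to show that $K_t^\circ$ is vanishing for exactly one $o$. The normalized expanding flow is
\[
u_\tau=\frac1\alpha\big(\tilde\kappa_0^{-\alpha}-1\big).
\]
Its linearization at $B$ is again $w_\tau=w_{\theta\theta}+4w$. The proof of Lemma \ref{l:four} uses only this linearization, $SL(2)$ invariance, Theorem \ref{t:sturm} and smooth convergence to $B$ modulo $SL(2)$. So that lemma holds for expanding solutions with vanishing polars. The product $AA^\circ$ is unchanged by polarity. Along \eqref{e:dual} it is therefore strictly increasing except on centered ellipses, and it tends to infinity unless the polar solution is vanishing. With these facts, the proof of Proposition \ref{p:origin} applies without change.
\end{proof}

\end{document}
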